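\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\area}{\operatorname{area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Green's formula implies the Mazur--Ulam property of normed planes]{Green's formula implies the Mazur--Ulam property\\ of $2$-dimensional Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Banakh's theorem that isometries between the unit spheres of $2$-dimensional Banach spaces are linear. The proof treats all norms at once: in suitable complex coordinates, a comparison of two areas shows that the isometry has a holomorphic extension whose derivative has constant modulus.
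\end{abstract}
\maketitle

\section{Introduction}

The affine structure of a real Banach space can be recovered from the distances between its points (Mazur and Ulam \cite{MU}), and even from the distances between the points of its unit ball (Mankiewicz \cite{Man}). The corresponding question for the unit sphere goes back to Tingley \cite{Tingley}. Throughout, Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $S_X$ is the unit sphere, with the distance $\|x-y\|$.

\begin{problem}[Tingley]\label{prob:Tingley}
Is every bijective isometry $S_X\to S_Y$ the restriction of a linear isometry of $X$ onto $Y$?
\end{problem}

The following terminology is due to Cheng and Dong \cite{CD}.

\begin{definition}
We say that $X$ has the {\em Mazur--Ulam property} if the answer to Problem~\ref{prob:Tingley} is affirmative for this $X$ and all Banach spaces $Y$.
\end{definition}

Our purpose is to give a simple proof of the main result of \cite{Ban2}.

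\begin{theorem}[Banakh]\label{t:main}
All Banach spaces of dimension $2$ have the Mazur--Ulam property.
\end{theorem}

The original proof is spread over four papers, each with its own class of norms. Norms that are not strictly convex are treated in \cite{San}, non-smooth norms in \cite{BCS}, absolutely smooth norms in \cite{Ban1}, and the remaining ones in \cite{Ban2}. Two other approaches appeared in 2026. The first of them \cite{OAI} settles Problem~\ref{prob:Tingley} completely.

\begin{theorem}[OpenAI]
Every nonzero Banach space has the Mazur--Ulam property.
\end{theorem}

That proof maximizes the defect $\big|\|f(x)-tf(y)\|-\|x-ty\|\big|$ of a sphere isometry $f$. In the plane it needs no ultrapowers, and its fixed point theorem becomes elementary. One still has to construct a pair of aligned extremal chords, exclude them by a chain of secant and support estimates in two parameter regimes, and apply the Mazur--Ulam theorem.

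The second approach \cite{NT} is the closest to ours.

\begin{theorem}[Nakamura, Tanaka]
Finite-dimensional Banach spaces with isometric unit spheres are linearly isometric.
\end{theorem}

Nakamura and Tanaka extend the coordinates of a sphere isometry by McShane's formula and integrate the Jacobian minors of the extension. They then recover the norm from a family of convex bodies in Pl\"ucker coordinates. The linear isometry obtained in this way is not claimed to extend the given map.\footnote{This describes the version of \cite{NT} entitled {\em Rigidity of unit spheres in finite-dimensional real normed spaces}. The preprint is also listed under the title {\em Affine rigidity of convex boundaries in finite-dimensional normed spaces}. That title suggests a version containing Theorem~\ref{t:main2}, which we have not seen. We claim no priority for the statement of Theorem~\ref{t:main2}.}

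We also use McShane's formula and a Jacobian, but a single extension suffices. Identify both planes with $\IC$ so that their John ellipses become the unit disk. Then the isometry has a Lipschitz extension $F$ with $|F_z|\le1$, and by Green's formula, for a suitable orientation,
$$\area(B_Y)=\iint_{B_X}\big(|F_z|^2-|F_{\bar z}|^2\big)\le\area(B_X).$$
The roles of $X$ and $Y$ are symmetric, so equality holds. Hence $F$ is holomorphic with $|F'|=1$, and therefore affine.

This argument does not distinguish between classes of norms. It uses no earlier result on isometries, not even the Mazur--Ulam theorem or Tingley's theorem on antipodal points. It also applies unchanged to the boundary $\partial K$ of any {\em convex body} $K$, that is, of a compact convex set with nonempty interior. So we shall derive Theorem~\ref{t:main} from the following statement, which Cabello S\'anchez \cite{San2} obtained under additional assumptions on the norms and the curves.

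\begin{theorem}\label{t:main2}
Let $K$ and $L$ be convex bodies in $2$-dimensional Banach spaces $X$ and $Y$, respectively. Every bijective isometry $f:\partial K\to\partial L$ extends to an affine isometry of $X$ onto $Y$.
\end{theorem}

Section~\ref{s:prep} recalls the classical tools, Section~\ref{s:ext} constructs the extension $F$, and Section~\ref{s:main} proves Theorems~\ref{t:main2} and \ref{t:main}. The sources of the method are credited in Section~\ref{s:ack}.

\section{Preliminaries}\label{s:prep}

We regard $\IC$ as a real plane with the inner product $\langle a,z\rangle=\operatorname{Re}(\bar az)$. Areas and Lipschitz constants in $\IC$ refer to this Euclidean structure. Both lemmas of this section are standard, and their proofs are included for completeness.

\subsection{John position}

\begin{definition}\label{d:John}
A norm $\|\cdot\|$ on the real plane $\IC$ is in {\em John position} if
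\begin{enumerate}
\item[(J1)] $\|z\|\le|z|$ for all $z\in\IC$;
\item[(J2)] there are $a_1,\dots,a_m\in\IC$ with $|a_j|\le1$ and $c_1,\dots,c_m\ge0$ with $\sum_jc_j=1$ such that
$$|\langle a_j,z\rangle|\le\|z\|\quad(1\le j\le m)\qquad\mbox{and}\qquad z=2\sum_{j=1}^mc_j\langle a_j,z\rangle\,a_j\qquad\mbox{for all }z\in\IC.$$
\end{enumerate}
\end{definition}

The next lemma is the planar case of John's theorem \cite{John}. We prove it by the determinant argument of Kiefer and Wolfowitz \cite{KW}.

\begin{lemma}\label{l:John}
Each $2$-dimensional Banach space $X$ is linearly isometric to $\IC$ with a norm in John position.
\end{lemma}

\begin{proof}
Let $Q$ be the convex hull of $\{\varphi^2:\varphi\in B_{X^*}\}$ in the $3$-dimensional space of quadratic forms on $X$. The set $Q$ is compact, consists of positive semidefinite forms, and contains a positive definite form. Choose $q=\sum_jc_j\varphi_j^2\in Q$ with the largest determinant, where $\varphi_j\in B_{X^*}$, $c_j\ge0$ and $\sum_jc_j=1$. (A change of basis multiplies all determinants by the same positive number.) Since $q$ is positive definite, we can identify $X$ with $\IC$ so that $q(z)=\frac12|z|^2$.

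If $\varphi=\langle a,\cdot\rangle\in B_{X^*}$ and $0<t<1$, then the form $(1-t)q+t\varphi^2\in Q$ has eigenvalues $\frac{1-t}2$ and $\frac{1-t}2+t|a|^2$. Their product is at most $\det q=\frac14$, which means that $2(1-t)|a|^2\le2-t$. Letting $t\to0$, we get $|a|\le1$. This gives (J1), because $\|z\|=\max_{\varphi\in B_{X^*}}\varphi(z)$. To get (J2), write $\varphi_j=\langle a_j,\cdot\rangle$ and polarize the identity $|z|^2=2\sum_jc_j\langle a_j,z\rangle^2$.
\end{proof}

\subsection{Green's formula}

By Rademacher's theorem \cite[\S3.1]{EG}, a Lipschitz function $g:\IC\to\IC$ of $z=x+iy$ is real-differentiable almost everywhere. As usual, we put
$$g_z=\tfrac12(g_x-ig_y)\quad\mbox{and}\quad g_{\bar z}=\tfrac12(g_x+ig_y).$$
The boundary of a convex body in $\IC$ is a rectifiable Jordan curve, which we orient counterclockwise. Integrals along it are Riemann--Stieltjes integrals, and double integrals are taken with respect to area.

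\begin{lemma}\label{l:Green}
For every convex body $K\subset\IC$ and all Lipschitz functions $g,h:\IC\to\IC$,
$$\frac1{2i}\int_{\partial K}g\,dh=\iint_K(g_{\bar z}h_z-g_zh_{\bar z}).$$
\end{lemma}

\begin{proof}
For smooth $g,h$ this is the classical formula $\int_{\partial K}g\,dh=\iint_Kdg\wedge dh$, since $d\bar z\wedge dz=2i\,dx\wedge dy$. In general, apply it to the standard mollifications $g_n,h_n$ of $g,h$. These are uniformly Lipschitz and converge uniformly to $g,h$, and their first derivatives converge almost everywhere to those of $g,h$. The double integrals converge by dominated convergence. The line integrals converge too, because integration by parts along the closed curve $\partial K$ gives
$$\int_{\partial K}g_n\,dh_n-\int_{\partial K}g\,dh=\int_{\partial K}(g_n-g)\,dh_n-\int_{\partial K}(h_n-h)\,dg\to0.\qedhere$$
\end{proof}

\section{An extension of non-expanding maps}\label{s:ext}

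\begin{lemma}\label{l:ext}
Let $\|\cdot\|$ be a norm on $\IC$ in John position, let $A\subset\IC$ be nonempty, and let $f:A\to\IC$ satisfy $\|f(p)-f(q)\|\le|p-q|$ for all $p,q\in A$. Then $f$ has a Lipschitz extension $F:\IC\to\IC$ with $|F_z|\le1$ almost everywhere.
\end{lemma}

\begin{proof}
Take $a_j$ and $c_j$ from (J2). The real function $\langle a_j,f\rangle$ is $1$-Lipschitz on $A$, since
$$|\langle a_j,f(p)-f(q)\rangle|\le\|f(p)-f(q)\|\le|p-q|.$$
So McShane's formula \cite{McS}
$$u_j(z)=\inf_{p\in A}\big(\langle a_j,f(p)\rangle+|z-p|\big)$$
extends it to a $1$-Lipschitz function $u_j:\IC\to\IR$. Put
$$F=2\sum_{j=1}^mc_ju_ja_j.$$
Then $F$ is Lipschitz, and $F=f$ on $A$ by (J2). As $u_j$ is real-valued, $|(u_j)_z|=\frac12|\nabla u_j|\le\frac12$ almost everywhere. Hence $|F_z|\le\sum_jc_j|a_j|\le1$ almost everywhere.
\end{proof}

\section{Proofs of Theorems~\ref{t:main2} and \ref{t:main}}\label{s:main}

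\begin{proof}[Proof of Theorem~\ref{t:main2}]
By Lemma~\ref{l:John}, we may assume that $X=(\IC,\|\cdot\|_X)$ and $Y=(\IC,\|\cdot\|_Y)$ with both norms in John position. Replacing $f$ by $f^{-1}$ if necessary, we may assume that
$$\area(K)\le\area(L).$$
We may also assume that the homeomorphism $f:\partial K\to\partial L$ preserves orientation. Otherwise we compose the identification of $Y$ with complex conjugation, which preserves areas and John position (replace $a_j$ by $\bar a_j$).

By (J1), we have $\|f(p)-f(q)\|_Y=\|p-q\|_X\le|p-q|$ for $p,q\in\partial K$. So Lemma~\ref{l:ext} extends $f$ to a Lipschitz map $F:\IC\to\IC$ with $|F_z|\le1$ almost everywhere. When $z$ runs once counterclockwise around $\partial K$, the point $w=F(z)$ runs once counterclockwise around $\partial L$. Applying Lemma~\ref{l:Green} to the pair $\bar w,w$ on $L$ and to the pair $\bar F,F$ on $K$, we obtain
$$\area(L)=\frac1{2i}\int_{\partial L}\bar w\,dw=\frac1{2i}\int_{\partial K}\bar F\,dF=\iint_K\big(|F_z|^2-|F_{\bar z}|^2\big)\le\area(K)\le\area(L).$$
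Thus equality holds throughout, and therefore
$$F_{\bar z}=0\quad\mbox{and}\quad|F_z|=1\quad\mbox{almost everywhere in }K.$$

For every triangle $\Delta\subset K$, Lemma~\ref{l:Green} now gives $\int_{\partial\Delta}F\,dz=2i\iint_\Delta F_{\bar z}=0$. By Morera's theorem, $F$ is holomorphic in the interior of $K$. Its derivative $F'=F_z$ has modulus $1$ there, so it is constant by the open mapping theorem. By continuity, there are $\alpha,\beta\in\IC$ with $|\alpha|=1$ such that $F(z)=\alpha z+\beta$ on all of $K$. In particular, $f(z)=\alpha z+\beta$ on $\partial K$.

Every vector $v\in X$ is a real multiple of some difference $p-q$ with $p,q\in\partial K$, as one sees by drawing a line parallel to $v$ through an interior point of $K$. Since $\|\alpha(p-q)\|_Y=\|f(p)-f(q)\|_Y=\|p-q\|_X$, we get $\|\alpha v\|_Y=\|v\|_X$. So $z\mapsto\alpha z+\beta$ is an affine isometry of $X$ onto $Y$ that extends $f$.
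\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\dim X=2$, let $Y$ be any Banach space, and let $f:S_X\to S_Y$ be a bijective isometry. The sphere $S_Y$ is compact, so $Y$ is finite-dimensional. It is homeomorphic to a circle, so $\dim Y=2$. Theorem~\ref{t:main2}, applied to $B_X$ and $B_Y$, yields a linear isometry $T$ of $X$ onto $Y$ and a vector $\beta\in Y$ such that $f(x)=Tx+\beta$ for all $x\in S_X$. Then $S_Y=T(S_X)+\beta=S_Y+\beta$. As $S_Y$ is bounded and nonempty, $\beta=0$. Hence $T$ extends $f$.
\end{proof}

\section{Acknowledgements}\label{s:ack}

The area inequality used above is of a known type. Estimating volume from boundary distances by Lipschitz coordinate functions goes back to Besicovitch \cite{Bes} and Gromov \cite{Gro}. The idea of combining such functions with John's decomposition of the identity is due to Burago and Ivanov \cite{BI}, and Ivanov \cite{Iv} developed the corresponding notion of volume for filling problems. The equality case for fillings of Euclidean convex bodies was studied by Basso, Creutz and Soultanis \cite{BaCS}. McShane extensions and integrals of Jacobians were applied to sphere isometries by Nakamura and Tanaka \cite{NT}. What this note adds is the observation that, in John position, the symmetry of Tingley's problem forces equality in this one inequality, and that in the plane the equality yields the Cauchy--Riemann equation for an extension of the given map.

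\end{document}
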